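\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\tw}{tw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf\boldmath Simple Drawings of $k$-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A drawing of a graph is $k$-planar if no edge has more than $k$ crossings, and is simple if no two edges have more than one point in common. Hoffmann, Liu, Reddy and T\'oth proved that every $k$-planar graph has a simple $O(k^{3/2}3^k)$-planar drawing, and asked whether a polynomial bound holds. We show that it does: every $k$-planar graph has a simple $O(k^{57/2})$-planar drawing. The result extends to every fixed surface. The method also gives a product structure theorem for $k$-planar graphs with constant treewidth and a clique factor of size $O(k^4)$, and hence an $O(k^4)$ bound on their queue-number.
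\end{abstract}

\section{Introduction}

A drawing\footnote{Graphs are finite and have no loops or parallel edges. In a \defn{drawing}, vertices are distinct points, and each edge is a non-self-intersecting curve that joins its ends and avoids all other vertices. Two edges share finitely many interior points, each of which is a proper crossing and lies on no third edge. Drawings are in the plane unless a surface is specified.} of a graph is \defn{simple} if any two edges have at most one common point. So adjacent edges do not cross, and other pairs cross at most once. A drawing with the fewest possible crossings is always simple: if two edges meet twice, then exchanging their arcs between the two meeting points saves a crossing. However, the exchange can move many crossings from one edge to the other. It therefore does not respect a bound on the number of crossings per edge. This paper studies what simplicity costs under such a bound.

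A drawing is \defn{$k$-planar} if each edge contains at most $k$ crossing points, and a graph is \defn{$k$-planar} if it has such a drawing. Throughout, $k\geq1$. Let $f(k)$ be the least integer such that every $k$-planar graph has a simple $f(k)$-planar drawing. Pach, Radoi\v{c}i\'c, Tardos and T\'oth~\cite{PRTT} showed that simplicity costs nothing for $k\leq3$. Schaefer~\cite{Schaefer} gave an example with $f(4)>4$, and asked whether $f(k)$ is always finite. Hoffmann, Liu, Reddy and T\'oth~\cite{HLRT} proved that it is, with
$$f(k)\in O(k^{3/2}\,3^k),$$
and they left open whether $f$ is bounded by a polynomial. We know of no later improvement. Our main result answers their question.

\begin{thm}
\label{Main}
Every $k$-planar graph has a simple drawing with at most $10^{38}\,k^{57/2}$ crossings on each edge.
\end{thm}

A related exponential bound was made polynomial by Fox, Pach and Suk~\cite{FPS}. They showed that a drawing in which each edge crosses at most $k$ other edges, any number of times, can be replaced by a $(k^3+O(k^2))$-planar drawing. Their theorem does not assert that the new drawing is simple. Together with Theorem~\ref{Main}, it shows that a simple drawing with $k^{O(1)}$ crossings per edge exists under this weaker hypothesis too.

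In its use of shallow models, the proof resembles Wood's proof that gap-planar graphs have linear expansion~\cite[Lemma~7]{Wood}. He contracts connected pieces of a drawn graph and redraws each edge along the pieces it joins, at a cost governed by the depth of the model. To make this work he passes to a larger class of drawings that tolerates contraction, and he finishes with a density bound. We work with systems of paths in a planar graph, where we record how many paths use each vertex and ignore how they cross. Redrawing along shortest paths gives a simple drawing, but the cost is exponential in the depth of the model. The usual planarisation has depth about $k$, and the factor $3^k$ in \cite{HLRT} is the size of a ball in it. We contract pieces of size $O(k^4)$, chosen so that the depth becomes an absolute constant.

The pieces are built from a decomposition of a planar graph into shortest paths, as in Abraham et al.~\cite{AGGNT} and van den Heuvel et al.~\cite{HOQRS}. The idea of growing a buffer whenever a region loses contact with an earlier path is due to Chang et al.~\cite{CCLMST}. Their pieces have bounded diameter, which in our setting allows exponential size. The closest constructions are the blocking partitions of Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW}, and the partitions used by Davies~\cite{Davies} and by Chang, Conroy, Tan and Zheng~\cite{CCTZ} to show that string graphs are quasi-isometric to planar graphs. The latter could probably replace our partition lemma at the price of a much larger exponent. We give a direct proof.

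Theorem~\ref{Main} has the following analogue for surfaces.

\begin{thm}
\label{Surface}
Let $\Sigma$ be a surface of Euler genus $g$. Every graph with a $k$-planar drawing in $\Sigma$ has a simple drawing in $\Sigma$ with $O_g(k^{64g+57/2})$ crossings on each edge.
\end{thm}

Section~\ref{Partitions} constructs the pieces, and Section~\ref{Simple} deduces Theorem~\ref{Main}. Section~\ref{Surfaces} proves Theorem~\ref{Surface}. Section~\ref{Products} applies the same pieces to product structure, queue layouts and nonrepetitive colouring. No attempt is made to optimise constants or exponents.

\section{Background}

The \defn{density} of a non-empty graph $G$ is $|E(G)|/|V(G)|$. We use the following bounds, which go back to Pach and T\'oth~\cite{PT} and to Ossona de Mendez, Oum and Wood~\cite{OOW}. They are stated in \cite[Lemmas~3 and~13]{Wood} for the larger class of gap-planar drawings.

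\begin{lem}
\label{Density}
A $k$-planar graph has density at most $8\sqrt{k+1}$. A graph with a $k$-planar drawing in a surface of Euler genus $g$ has density at most $\sqrt{(8k+4)(2g+9)}$.
\end{lem}

A set of vertices is \defn{connected} if it induces a connected subgraph. Two disjoint sets are \defn{adjacent} if some edge joins them. The next lemma is a form of the splitting step in \cite{HOQRS}. We give the proof because our graphs need not be triangulations.

\begin{lem}
\label{Split}
Let $\Omega,X,Y$ be pairwise disjoint connected sets in a planar graph $U$. Suppose that $X$ is adjacent to $\Omega$, and that $X$ and $Y$ lie in the same component of $U-\Omega$. Then there are vertices $x,y\in\Omega$, possibly equal and each with a neighbour in $X$, such that for every $xy$-path $\pi$ in $U[\Omega]$, no component of $U[\Omega]-V(\pi)$ is adjacent to both $X$ and $Y$.
\end{lem}

\begin{proof}
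Add to $Y$ the interior of a shortest path from $X$ to $Y$ in $U-\Omega$. Contract $X$ to a vertex $a$ and $Y$ to a vertex $b$. Delete all other vertices outside $\Omega$, as well as loops and parallel edges. Embed the resulting graph in the plane. It contains the edge $ab$. Let $ax$ and $ay$ be the edges immediately before and after $ab$ around $a$.

If $x=y$, then $a$ has no other neighbour in $\Omega$, and the conclusion holds. Otherwise $\pi$ and $a$ form a cycle. The edge $ab$ leaves this cycle on one side, and every other edge at $a$ that is not in the cycle leaves it on the other side. A component of $U[\Omega]-V(\pi)$ lies on only one side, so it is not adjacent to both $a$ and $b$.
\end{proof}

\section{Partitions}
\label{Partitions}

A \defn{$k$-system} in a graph $U$ is a family of paths, called \defn{strings}, such that each string has at most $k$ vertices and each vertex is in at most two strings. The example to keep in mind is the graph on the crossing points of a $k$-planar drawing, with one string for each crossed edge.

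A \defn{$(w,p)$-partition} for a $k$-system in $U$ is a partition of $V(U)$ into connected sets of size at most $w$, called \defn{cells}, together with an arrangement of the cells into disjoint sequences, called \defn{rows}, such that:
\begin{itemize}
\item consecutive cells of a row are adjacent, and
\item each string can be split into at most $p$ vertex-disjoint subpaths, each of which has its two ends in the same cell or in consecutive cells of a row.
\end{itemize}
Nothing is required of the interior vertices of these subpaths. Most of the work in this paper goes into the following lemma.

\begin{lem}
\label{Partition}
Every $k$-system in a planar graph $U$ has a $(184k^4,7)$-partition.
\end{lem}

\begin{proof}
We first partition $V(U)$ into connected sets called \defn{supernodes}. Each supernode will then be cut into one row of cells.

\medskip\noindent\textbf{The construction.}
Vertices are assigned to supernodes in steps, and are never reassigned. A \defn{region} is the vertex set of a component of the subgraph induced by the unassigned vertices. Each region has a \defn{list} of at most three supernodes, in order of creation, which includes every supernode adjacent to the region. Initially all lists are empty. In each step, pick a region $\Omega$, with list $(\sigma_1,\dots,\sigma_j)$, and perform whichever of the following two operations applies. Every region into which $\Omega$ then splits receives the updated list.

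\smallskip\noindent\emph{Create.}
Suppose that each of $\sigma_1,\dots,\sigma_j$ is adjacent to $\Omega$. We show below that $j\leq2$. Choose a path $\pi$ in $U[\Omega]$ as follows.
\begin{itemize}
\item If $j=0$, let $\pi$ be any single vertex.
\item If $j=1$, let $\pi$ be a single vertex with a neighbour in $\sigma_1$.
\item If $j=2$, take $x,y$ from Lemma~\ref{Split} with $X=\sigma_1$ and $Y=\sigma_2$, and let $\pi$ be a shortest $xy$-path in $U[\Omega]$.
\end{itemize}
Create a supernode $\sigma$ consisting of $V(\pi)$, and append it to the list. Call $\pi$ the \defn{core} of $\sigma$. Define $D(\sigma):=\Omega$ and $L(\sigma):=\{\sigma_1,\dots,\sigma_j\}$. These two sets never change.

\smallskip\noindent\emph{Drop.}
Suppose that some $\sigma_i$ is not adjacent to $\Omega$. Remove $\sigma_i$ from the list, and enlarge the later entries as follows. Let $\alpha:=\sigma_3$ if $i<3=j$, and let $\beta:=\sigma_2$ if $i<2\leq j$. A \defn{fragment} is a maximal subpath of a string contained in $\Omega$. A fragment is \defn{attached} to a supernode if, at the start of the step, that supernode contains the vertex just before or just after the fragment on its string. If $\alpha$ or $\beta$ is undefined, then no fragment is attached to it. Define three disjoint sets:
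\begin{itemize}
\item $A$ is the set of vertices on fragments attached to $\alpha$;
\item $B$ is the set of vertices on fragments that are attached to $\beta$ and avoid $A$;
\item $C$ is the set of vertices outside $A\cup B$ on fragments attached to $\beta$.
\end{itemize}
Give each vertex of $A$ a \defn{parent} by a breadth-first search from $\alpha$ through $A$. Likewise, search from $\beta$ through $B$, and from $A\cup B$ through $C$. Each vertex of $C$ lies on a fragment that is attached to $\beta$ and meets $A$, and this fragment is contained in $A\cup B\cup C$. So each of the three searches reaches all of its target set within $k$ levels. Add each vertex of $A\cup B\cup C$ to the supernode of its parent. Thus $A$ is added to $\alpha$, $B$ is added to $\beta$, and $C$ is shared between them. In particular:
\begin{equation}
\label{Absorb}
\text{every fragment attached to an entry later than $\sigma_i$ is now fully assigned.}
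\end{equation}

We check that the process is well defined. Both operations keep every supernode connected. They also keep the assigned vertices in each component of $U$ connected, since $j=0$ occurs only when $\Omega$ is a whole component. So Lemma~\ref{Split} is applicable. A list of length three arises only directly from a creation with $j=2$. By Lemma~\ref{Split}, each resulting region is non-adjacent to $\sigma_1$ or to $\sigma_2$, so the next operation on it is a drop. Hence $j\leq2$ at every creation, and
\begin{equation}
\label{Two}
|L(\sigma)|\leq 2\quad\text{for every supernode }\sigma.
\end{equation}
Each step assigns a vertex or shortens a list, so the process ends with every vertex assigned. A supernode $\sigma$ appears only on lists of regions contained in $D(\sigma)$. Thus $\sigma\subseteq D(\sigma)$.

\medskip\noindent\textbf{Supernodes stay close to their cores.}
Let $v$ be a vertex of a supernode $\sigma$. Following parents from $v$ leads within $\sigma$ to a vertex of the core, called the \defn{root} of $v$. The number of steps is the \defn{height} of $v$. The \defn{rank} of $v$ is the least $r$ for which there are vertices $v=v_0,v_1,\dots,v_r$, with $v_r$ in the core of $\sigma$, such that each pair $v_{t-1},v_t$ is joined by a subpath of a string contained in $D(\sigma)$.

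We claim that if a vertex of the first, second or third entry on the list of a region has a neighbour in that region, then its rank and height are at most
\begin{equation}
\label{Invariant}
(3,\,4k),\qquad (2,\,2k),\qquad (0,\,0),
\end{equation}
respectively. A creation preserves this property, since core vertices have rank and height $0$. Now consider a drop in $\Omega$, and note that $\Omega$ is contained in $D(\alpha)$ and in $D(\beta)$ whenever these are defined.
\begin{itemize}
\item The supernode $\alpha$ moves from third to second place. A vertex added to $\alpha$ lies on a fragment that is attached to $\alpha$ or meets $A$. So it has rank at most $2$. Its height is at most $2k$.
\item The supernode $\beta$ moves from second to first place. A vertex added to $\beta$ lies on a fragment attached to $\beta$. So it has rank at most $2+1$. Its height is at most $2k+2k$.
\end{itemize}
No other supernode grows, and no entry moves to a later place. Any previously assigned vertex with a neighbour in one of the new regions had a neighbour in $\Omega$. So \eqref{Invariant} is preserved. The same argument shows that every vertex has rank at most $3$ and height at most $4k$ when it is assigned, and hence at the end.

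\medskip\noindent\textbf{The cells.}
Cut the core $\pi$ of each supernode $\sigma$ into consecutive \defn{windows} of $9k$ vertices, the last of which may be shorter. The cell of a window is the set of vertices of $\sigma$ whose root is in that window. These cells, in their natural order, form a row. Each cell is connected, and consecutive cells are adjacent.

Consider a vertex $v$ in the cell of a window $W$, with $v_0,\dots,v_r$ as in the definition of rank. The vertex $v_r$ is at distance at most $3k+4k$ from the root of $v$ in $U[D(\sigma)]$. Since $\pi$ is a shortest path in this graph, $v_r$ is one of the at most $9k+14k$ vertices of $\pi$ within distance $7k$ of $W$ along $\pi$. Given $v_t$, there are at most $2k$ choices for $v_{t-1}$, counting $v_t$ itself. Since $r\leq3$, the cell has at most $23k(2k)^3=184k^4$ vertices.

Now suppose that $u,v\in\sigma$ are joined by a subpath of a string contained in $D(\sigma)$. Their roots are at distance less than $4k+k+4k$ in $U[D(\sigma)]$, and hence along $\pi$. Therefore:
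\begin{equation}
\label{Near}
\text{such vertices $u$ and $v$ are in the same cell or in consecutive cells.}
\end{equation}

\medskip\noindent\textbf{Splitting the strings.}
Let $Q$ be a subpath of a string. Among the final supernodes that meet $Q$, let $\eta$ be the one created first, and call it the \defn{top} of $Q$. We claim that:
\begin{enumerate}
\item[(a)] $Q$ is contained in $D(\eta)$, and
\item[(b)] $\eta\in L(\sigma)$ for every other supernode $\sigma$ that meets $Q$.
\end{enumerate}
Just before $\eta$ is created, no vertex of $Q$ is assigned. Since $Q$ is connected and meets the region $D(\eta)$, (a) holds.

For (b), we show that after $\eta$ is created, every region that meets $Q$ has $\eta$ on its list. This holds initially by (a), and can only fail when $\eta$ is dropped from the list of a region $\Omega$ that meets $Q$. Let $v$ be a vertex of $Q$ in $\Omega$. No vertex of $\Omega$ is ever added to $\eta$, so $Q$ is not contained in $\Omega$. Walk along $Q$ from $v$ to a first vertex $u$ outside $\Omega$. Then $u$ is already assigned, to a supernode $\tau$ adjacent to $\Omega$. So $\tau$ is on the list of $\Omega$ and $\tau\neq\eta$. Since $\tau$ meets $Q$, it was created after $\eta$. Thus $v$ lies on a fragment attached to an entry later than $\eta$, and $v$ is assigned in this step by \eqref{Absorb}. Hence none of the new regions meets $Q$, as required. Finally, if $\sigma\neq\eta$ meets $Q$, then $\sigma$ is created after $\eta$, in the region $D(\sigma)$, which meets $Q$. This proves (b).

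The \defn{middle} of $Q$ is its subpath from the first to the last vertex in its top. By (a) and \eqref{Near}, the ends of the middle are in the same cell or in consecutive cells. Removing the middle leaves at most two subpaths, and both avoid the top of $Q$.

Given a string $S$, remove its middle, and then remove the middle of each remaining subpath $S'$. At most four subpaths remain. Let $S''\subseteq S'\subseteq S$ be one of them. The tops of $S$, $S'$ and $S''$ are distinct, and $S''$ avoids the first two. If $S''$ met a supernode $\sigma$ other than its own top, then by (b) all three tops would be in $L(\sigma)$, contrary to \eqref{Two}. So $S''$ is its own middle. Thus $S$ is split into at most $1+2+4=7$ middles, which completes the proof.
\end{proof}

\section{Simple Drawings}
\label{Simple}

This section turns a partition into a simple drawing. The argument works in any surface $\Sigma$.

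Fix a $k$-planar drawing of a graph $G$ in $\Sigma$. Its \defn{planarisation} has as vertices the vertices of $G$ and the crossing points, two of them being adjacent if they are consecutive on an edge of $G$. Let $U$ be the subgraph induced by the crossing points. The crossing points on each crossed edge form a path in $U$. These paths are the \defn{$k$-system of the drawing}.

Suppose that this system has a $(w,p)$-partition. Let $H$ be obtained from the planarisation by contracting each cell to a single vertex, also called a cell, and deleting loops and parallel edges. Then $H$ embeds in $\Sigma$. Since crossing points have degree at most $4$, each cell has degree at most $4w$ in $H$. An edge of $H$ is \defn{short} if it joins consecutive cells of a row, and is \defn{long} otherwise. A \defn{route} for an edge $uv\in E(G)$ is a $uv$-path in $H$ whose interior vertices are all cells.

\begin{lem}
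\label{Routes}
One can choose a route for each edge of $G$ so that each route has at most $2p+1$ edges, at most $p+1$ of which are long, and each cell is on at most $2w$ of the chosen routes.
\end{lem}

\begin{proof}
An uncrossed edge is its own route. For a crossed edge $uv$, split its string into at most $p$ subpaths as in the definition of a $(w,p)$-partition. Start at $u$, visit in order the cells that contain the ends of these subpaths, and finish at $v$. This walk uses at most one edge for each subpath, and that edge is short. It uses at most $p-1$ edges between subpaths, and two edges at $u$ and $v$. Choose a $uv$-path contained in the walk. Each cell on it contains a crossing point of $uv$, and each crossing point is on two edges of $G$. So a cell is used at most $2w$ times.
\end{proof}

Two of these routes may meet, separate and meet again. We remove this behaviour by passing to shortest routes.

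\begin{lem}
\label{Redraw}
Suppose that every subgraph of $G$ has density at most $d$, and let $q:=p^2+p$. Then $G$ has a simple drawing in $\Sigma$ with at most $dq(10qw)^p$ crossings on each edge.
\end{lem}

\begin{proof}
Give each short edge of $H$ length $1$, and each long edge length $p+1$. To break ties, number the edges of $H$ from $1$ and add $2^{-i}$ to the length of the $i$-th edge. Distinct paths with at least one edge now have distinct lengths. For each $e\in E(G)$, let $R_e$ be the shortest route for $e$.

First we bound how much these routes overlap. The perturbations sum to less than $1$. So by Lemma~\ref{Routes}, the unperturbed length of $R_e$ is at most $(p+1)^2+p$, which is less than $(p+1)(p+2)$. Thus $R_e$ has at most $p+1$ long edges. If $R_e$ contains a cell, then its first and last edges are long. The remaining edges have total unperturbed length at most $(p+1)^2+p-2(p+1)=q-1$, and at most $p-1$ of them are long. In particular, $R_e$ contains at most $q$ cells.

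Fix a cell $z$, and let $T$ be the set of ends of edges $e$ for which $R_e$ contains $z$. Each vertex of $T$ is reached from $z$ in at most $p$ rounds, where a round consists of at most $q-1$ short edges followed by one long edge, and only the last round ends at a vertex of $G$. The short edges form disjoint paths, so the short edges of a round lead to one of fewer than $2q$ cells. There are then at most $4w$ choices for the long edge. Hence
$$|T|\leq\big(2q(4w+1)\big)^p\leq(10qw)^p .$$
Every edge whose route contains $z$ is an edge of $G[T]$, so there are at most $d(10qw)^p$ such edges. Consequently:
\begin{equation}
\label{Overlap}
\text{each route $R_e$ shares a cell with at most $dq(10qw)^p$ other routes.}
\end{equation}

Next, suppose that $R_e$ and $R_{e'}$ share vertices $x$ and $y$. Their subpaths between $x$ and $y$ have only cells in their interiors. If these subpaths were different, then substituting the shorter for the longer would give a walk containing a shorter route for $e$ or $e'$. So they are equal. Thus $R_e\cap R_{e'}$ is empty or a path.

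It remains to draw $G$ along the routes. Thicken the embedding of $H$ in $\Sigma$, replacing each vertex by a disc and each edge by a band. Place each vertex of $G$ at the centre of its disc. Say that a drawing of $G$ \defn{follows the routes} if each edge $e$ passes through exactly the discs and bands of $R_e$, in order, visiting each once. Such drawings exist. Choose one with the fewest crossings.

Suppose that edges $e$ and $e'$ have two common points $a$ and $b$. Since $G$ has no parallel edges, at least one of these points is a crossing. Both points lie in discs or bands of the path $R_e\cap R_{e'}$. So the arcs of $e$ and $e'$ between $a$ and $b$ pass through the same discs and bands. Exchange these two arcs. The new curves still follow $R_e$ and $R_{e'}$. A crossing at $a$ or $b$ becomes a touching, which a small perturbation removes. If a new curve crosses itself, then the resulting loop lies within one disc or band, and we delete it. No new crossing point is created, so the number of crossings decreases. This contradiction shows that the drawing is simple.

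If two edges cross in this drawing, then they have no common end, so their routes share a cell. Each pair crosses at most once, and the result follows from \eqref{Overlap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Take a $k$-planar drawing of $G$ in the plane. By Lemma~\ref{Partition}, its $k$-system has a $(w,p)$-partition with $w=184k^4$ and $p=7$. By Lemma~\ref{Density}, every subgraph of $G$ has density at most $8\sqrt{k+1}\leq12\sqrt k$. Lemma~\ref{Redraw} with $q=56$ gives a simple drawing in which each edge has at most
$$12\sqrt k\cdot56\cdot\big(560\cdot184\,k^4\big)^7<10^{38}\,k^{57/2}$$
crossings.
\end{proof}

\section{Surface Extensions}
\label{Surfaces}

Only Lemma~\ref{Partition} needs to be extended. We use the following standard consequence of the tree--cotree decomposition (see the proof of \cite[Lemma~21]{DJMMUW}). If $U$ is a connected graph of Euler genus at most $g$, and $T$ is a breadth-first spanning tree of $U$, then there are at most $2g$ paths in $T$ starting at the root whose deletion leaves a planar graph.

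\begin{lem}
\label{PartitionSurface}
Every $k$-system in a graph $U$ of Euler genus at most $g$ has a $(184k^4,\,16g+7)$-partition.
\end{lem}

\begin{proof}
We may assume that $U$ is connected. Take the paths described above, and delete from each the vertices of the earlier ones. This gives disjoint shortest paths $\pi_1,\dots,\pi_m$ of $U$, with $m\leq2g$, such that $U':=U-\bigcup_iV(\pi_i)$ is planar. Cut each $\pi_i$ into a row of cells with $k$ consecutive vertices each, the last possibly smaller.

Traverse a string $S$. On reaching a vertex of some $\pi_i$, mark the subpath from there to the last vertex of $S$ in $\pi_i$, and continue from the next vertex. At most $2g$ subpaths are marked. The ends of a marked subpath are at distance less than $k$ in $U$, and hence along $\pi_i$. So they are in the same cell or in consecutive cells.

What remains of $S$ is at most $2g+1$ subpaths in $U'$. Taken over all strings, these subpaths form a $k$-system in $U'$. Apply Lemma~\ref{Partition} to it. Altogether, each original string is split into at most $2g+7(2g+1)=16g+7$ subpaths.
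\end{proof}

\begin{proof}[Proof of Theorem~\ref{Surface}]
By Lemmas~\ref{PartitionSurface} and~\ref{Density}, we may apply Lemma~\ref{Redraw} with $w=184k^4$, $p=16g+7$ and $d\in O_g(\sqrt k)$. The resulting bound is $O_g(k^{4p+1/2})$, and $4p+\frac12=64g+\frac{57}{2}$.
\end{proof}

\section{Product Structure}
\label{Products}

Write $\boxtimes$ for the strong product and $\tw$ for treewidth. Dujmovi\'c, Morin and Wood~\cite{DMW} proved that every $k$-planar graph is contained in $J\boxtimes P\boxtimes K_\ell$, where $P$ is a path, $\tw(J)\in O(k^3)$ and $\ell\in O(k^2)$. Distel et al.~\cite{DHSW} reduced $\tw(J)$ to an absolute constant, with $\ell$ bounded by some function of $k$. Following their strategy, with Lemma~\ref{Partition} in place of blocking partitions, we get constant treewidth and polynomial $\ell$ at once.

A graph is an \defn{$r$-shallow minor} of another if it is a subgraph of a graph obtained from the latter by contracting disjoint connected subgraphs of radius at most $r$. We need two known results.

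\begin{thm}[\cite{DJMMUW}]
\label{Planar}
Every planar graph is contained in $J\boxtimes P\boxtimes K_3$ for some graph $J$ with $\tw(J)\leq3$ and some path $P$.
\end{thm}

\begin{thm}[\cite{HW}]
\label{Shallow}
Let $P$ be a path and let $\tw(J)\leq t$. Every $r$-shallow minor of $J\boxtimes P\boxtimes K_\ell$ is contained in $J'\boxtimes P\boxtimes K_{\ell(2r+1)^2}$ for some graph $J'$ with $\tw(J')\leq\binom{2r+1+t}{t}-1$.
\end{thm}

\begin{thm}
\label{Product}
Every $k$-planar graph $G$ is contained in $J\boxtimes P\boxtimes K_{248400k^4}$ for some graph $J$ with $\tw(J)\leq815$ and some path $P$.
\end{thm}

\begin{proof}
By Lemmas~\ref{Partition} and~\ref{Routes}, the edges of $G$ have routes in a planar graph $H$, such that each route contains at most $14$ cells and each cell is on at most $368k^4$ routes. In $H\boxtimes K_{368k^4}$, give each route its own copy of each of its cells. We obtain a subdivision of $G$ in which each edge is subdivided at most $14$ times. Contract each subdivision vertex towards a nearest end of its edge. This shows that $G$ is a $7$-shallow minor of $H\boxtimes K_{368k^4}$. By Theorem~\ref{Planar}, we may apply Theorem~\ref{Shallow} with $r=7$, $t=3$ and $\ell=1104k^4$. Finally, $\binom{18}{3}-1=815$ and $1104\cdot15^2=248400$.
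\end{proof}

Every subgraph of $J\boxtimes P\boxtimes K_\ell$ has queue-number at most $3\ell\cdot2^{\tw(J)}$~\cite{DJMMUW,Wiechert}, and has nonrepetitive chromatic number at most $\ell\cdot4^{\tw(J)+1}$~\cite{DEJWW}; see these papers for the definitions. Theorem~\ref{Product} therefore gives:

\begin{cor}
Every $k$-planar graph has queue-number $O(k^4)$ and nonrepetitive chromatic number $O(k^4)$.
\end{cor}

The earlier bounds known to us for these two parameters are at least exponential in $k$~\cite{DJMMUW,DMW,HW}.

\section{Open Problems}

We finish with three questions.

\begin{itemize}
\item What is the true growth of $f$? Is $f(k)\in O(k)$? Most of our loss occurs in Lemma~\ref{Redraw}. The routes of Lemma~\ref{Routes} use each cell $O(k^4)$ times, but a single cell may attract the shortest routes of many more edges.

\item Can the exponent in Theorem~\ref{Surface} be made independent of $g$?

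\item A drawing is \defn{$k$-gap-planar} if each crossing can be assigned to one of its two edges with no edge receiving more than $k$ crossings. Does every graph with such a drawing have a simple $h(k)$-gap-planar drawing, for some function $h$? Our proof does not apply, since the strings can be arbitrarily long.
\end{itemize}

\end{document}
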